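# Kantorovich duality in quantum space: the spectral distance as the transport cost of the length operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes' spectral distance and the length operator $L$ of the Doplicher–Fredenhagen–Roberts (DFR) quantum spacetime are two ways of measuring distances on the Moyal plane. They have been matched only on special families of states. We show that the first is exactly the optimal transport cost of the second, for all states. Transport plans are made of pairs of overlapping quantum points, and each pair pays $\sqrt{\langle L^2\rangle-l^2}$, where $l$ is its minimal length. This answers, for the Moyal plane, Martinetti's question of finding a noncommutative cost for the spectral distance. The proof rests on a Pythagoras inequality for arbitrary two-point states, valid in every even dimension, whose equality cases we determine. If only independent points are allowed, the transport cost is a genuine distance with a minimal length. We compute it up to constants and show that it comes from no Dirac operator.

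## I Introduction

The simplest model of a quantum space has $2N$ selfadjoint coordinates with $[q_j,q_{j+N}]=i\lambda_P^2$, all other commutators being zero [13]. Its metric can be approached in two ways.

The first uses the length operator [1, 3] of a pair of independent points,
$$L^2=\sum_\mu(q_\mu\otimes1-1\otimes q_\mu)^2 .$$
The spectrum of $L$ starts at $l_P=\sqrt{2N}\,\lambda_P$. The second is the spectral distance [7] of the Moyal spectral triple [16],
$$d_D(\varphi,\psi)=\sup\{|\varphi(f)-\psi(f)|:\ \|[D,f]\|\le1\},$$
which takes arbitrarily small values.

Martinetti, Mercati and Tomassini [22] compared the two for $N=1$. On coherent states they found $d_D^2=\langle L^2\rangle-l_P^2$, using results of [23]. With a state-dependent subtraction, they obtained the same identity on translates of a fixed eigenstate of the harmonic oscillator, and asymptotic identities between different eigenstates. General states were left open.

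On Euclidean space the two notions are linked on all states by Kantorovich duality [8]. Martinetti [21] asked for a noncommutative cost that would play the same role, and showed that the spectral distance between pure states is not such a cost in general. D'Andrea and Martinetti [9], following [6], wrote $d_D$ as an infimum over fluxes, but without a cost for pairs of points.

Meanwhile $L^2$ became the cost of the quantum transport pseudo-distance of Golse, Mouhot and Paul [17]. The comparisons of this pseudo-distance with dual Lipschitz and Sobolev norms carry semiclassical error terms; see [20] and the references there. In finite dimension at least three, no fixed cost operator minimised over couplings yields a distance [14, 24].

This paper shows that the length operator provides the missing cost. For any two states of the Moyal plane,
$$d_D(\varphi,\psi)=\inf\Big\{\sum_km_k\sqrt{\Pi_k(L_k^2)-l_k^2}\ :\ m_k\ge0,\ \ \sum_km_k(\Pi_k^+-\Pi_k^-)=\varphi-\psi\Big\}.\tag{I.1}$$
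Here $\Pi_k$ is a state of two quantum points, $\Pi_k^\pm$ are its marginals, $L_k$ is the length operator of the pair, and $l_k$ is the bottom of its spectrum. The two points may *overlap*, as do the barycentres of two bodies that share most of their constituents. More precisely, we prove the following.

- Every two-point state, entangled or not, satisfies $d_D(\Pi^+,\Pi^-)^2+l^2\le\Pi(L^2)$. Equality holds exactly when the relative coordinate is in a coherent state (Theorem III.1, Proposition III.2).
- Formula (I.1) holds with no assumption on the states (Theorem IV.3). For $N\ge2$ it computes the Dolbeault version of the spectral distance, which lies between $d_D$ and $Nd_D$.
- At fixed overlap, and in particular for the independent points of the DFR model, the infimum is comparable to $d_D$ plus a term measuring the fuzziness of $\varphi-\psi$ (Theorem V.1).
- Neither the variable overlap nor the form of the constraint in (I.1) can be dropped (Propositions V.3 and V.4).

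Several ingredients come from earlier work. The splitting into barycentre and relative coordinates is that of [2]. The Hahn–Banach step in Lemma IV.1 is that of [9]. The intertwining of Gaussian channels with derivations is used in [15], and measuring one side of a coupling with coherent states is used in [18]. A norm generated by changing one constituent at a time appears, for qudits, in [10]. Non-commuting pairs of representations serve as couplings in [4] and [19].

Section II defines transport plans. Section III proves the Pythagoras inequality and Section IV the duality. Section V deals with the minimal length.

**Notations.** From now on $\lambda_P=1$. We write $\mathcal F=L^2(\mathbb R^N)$ and $\mathbb K$ for the compact operators on $\mathcal F$. A Hermitian trace-class operator $X$ is identified with the functional $X(f)=\operatorname{tr}(Xf)$, so that states are density matrices. Mixed states are represented by unit vectors with an auxiliary tensor factor, which is omitted. An $N$-tuple of operators is treated as a column: for instance $\|a\xi\|^2=\sum_j\|a_j\xi\|^2$ and $\|a^*\xi\|^2=\sum_j\|a_j^*\xi\|^2$. For $N=1$, $\omega_n=|n\rangle\langle n|$ is the $n$-th eigenstate of the oscillator.

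## II Transport plans in quantum space

### II.1 Commutative case

For probability measures on $\mathbb R^d$ with finite first moments, the spectral distance is the Wasserstein distance of order one [8]. In Kantorovich–Rubinstein form it reads
$$d_D(\mu,\nu)=\inf\Big\{\int|x-y|\,d\pi:\ \pi\ge0,\ \ \pi^+-\pi^-=\mu-\nu\Big\},$$
where $\pi^\pm$ are the marginals of $\pi$. Only their difference is prescribed. Plans can therefore be added, and the triangle inequality requires no gluing of couplings. A pair $(x,y)$ is a pure two-point state $\Pi$ with $\sqrt{\Pi(L^2)}=|x-y|$, so (I.1) is the direct transcription of this formula.

### II.2 Moyal space

Put $a_j=(q_j+iq_{j+N})/\sqrt2$ and $U(k)=\exp(k\cdot a^*-\bar k\cdot a)$ for $k\in\mathbb C^N$. Then
$$[a_j,U(k)]=k_jU(k),\qquad[a_j^*,U(k)]=\bar k_jU(k).\tag{II.1}$$
The Moyal algebra $\mathcal A$ consists of the operators $f=\int\hat f(k)U(k)\,dk$ with $\hat f$ a Schwartz function. It is dense in $\mathbb K$. The representation used in the spectral triple is a multiple of this one [22, §III], so operator norms can be computed on $\mathcal F$. As usual, the supremum defining a spectral distance may be restricted to selfadjoint elements.

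Let $\nabla f$ be the column with entries $\nabla_jf=(\partial_j+i\partial_{j+N})f=\sqrt2\,[a_j,f]$. Realise spinors as the exterior algebra of $\mathbb C^N$, with creation operators $\epsilon_j$, and take $\gamma^j=\epsilon_j+\epsilon_j^*$ and $\gamma^{j+N}=i(\epsilon_j-\epsilon_j^*)$. For $D=-i\gamma^\mu\partial_\mu$ and $f=f^*$,
$$i[D,f]=\sum_j\big(\epsilon_j\otimes\nabla_jf+\epsilon_j^*\otimes(\nabla_jf)^*\big).$$
On spinors of degree zero this operator is $\nabla f$, and its $j$-th term has norm $\|\nabla_jf\|$. Hence $\|\nabla f\|\le\|[D,f]\|\le N\|\nabla f\|$. Define
$$\|X\|_\nabla=\sup\{|X(f)|:\ f=f^*\in\mathcal A,\ \|\nabla f\|\le1\},\qquad d_\nabla(\varphi,\psi)=\|\varphi-\psi\|_\nabla .$$
We call $d_\nabla$ the Dolbeault distance. It satisfies
$$d_D\le d_\nabla\le N\,d_D ,$$
so **on the Moyal plane $d_\nabla=d_D$**.

### II.3 Overlapping quantum points

Fix $s\in[0,1)$ and set $u=\sqrt{(1+s)/2}$ and $v=\sqrt{(1-s)/2}$. On $\mathcal F\otimes\mathcal F$, let $c=a\otimes1$ be the midpoint mode and $b=1\otimes a$ the relative mode. The two points are
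$$a^\pm=uc\pm vb .$$
Each satisfies the canonical commutation relations, and $[a_j^+,(a_k^-)^*]=s\,\delta_{jk}$. We call $s$ the *overlap*. Write $q^\pm$ for the corresponding coordinates, and $f\mapsto f^\pm$ for the normal representations with $U(k)^\pm=U(uk)\otimes U(\pm vk)$. The length operator of the pair is
$$L_s^2=\sum_\mu(q_\mu^+-q_\mu^-)^2=8v^2\,b^*\!\cdot b+l_s^2,\qquad l_s^2=2N(1-s).$$

For $s=0$, a unitary change of modes turns $f^+$, $g^-$ and $L_0$ into $f\otimes1$, $1\otimes g$ and $L$. This is the DFR setting.

For $s=1-1/n$, take independent quantum points $q^{(0)},\dots,q^{(n)}$ and form the rescaled barycentres
$$q^+=\frac{q^{(0)}+q^{(2)}+\dots+q^{(n)}}{\sqrt n},\qquad q^-=\frac{q^{(1)}+q^{(2)}+\dots+q^{(n)}}{\sqrt n}.$$
They have overlap $s$, and $\sqrt n\,L_s$ is the DFR length operator of the pair $q^{(0)},q^{(1)}$. Thus $q^-$ is obtained from $q^+$ by replacing one constituent of a body.

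**Definition II.1.** A *two-point state* is an overlap $s$ together with a density matrix $\Pi$ on $\mathcal F\otimes\mathcal F$. Its *ends* are the states $\Pi^\pm(f)=\Pi(f^\pm)$. If $\Psi$ is a vector representing $\Pi$, its *length* is
$$\ell(\Pi)=\sqrt{\Pi(L_s^2)-l_s^2}=2\sqrt2\,v\,\|b\Psi\| .$$

For a product of coherent states at $s=0$, this is the modified quantum length of [22].

The parity $P=(-1)^{b^*\cdot b}$ exchanges $f^+$ and $f^-$. If $\Psi_0$ and $\Psi_1$ are the even and odd parts of $\Psi$, then for $f=f^*$
$$\Pi^+(f)-\Pi^-(f)=4\operatorname{Re}\langle\Psi_1,f^+\Psi_0\rangle,\qquad\|\Psi_1\|\le\|b\Psi\|.\tag{II.2}$$

**Definition II.2.** A *plan* is a countable family of masses $m_k\ge0$ and two-point states $\Pi_k$ with finite *cost* $\sum_km_k\ell(\Pi_k)$. It has *boundary* $X$ if
$$X(f)=\sum_km_k\big(\Pi_k^+(f)-\Pi_k^-(f)\big)\qquad\text{for all }f\in\mathcal A .$$
We write $\|X\|_s$ for the infimum of the costs of plans with boundary $X$ whose states all have overlap $s$, and $W_s(\varphi,\psi)=\|\varphi-\psi\|_s$. An empty infimum is $+\infty$.

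The series converges absolutely by Theorem III.1 below. Plans can be scaled, added, and reversed by $P$, so $\|\cdot\|_s$ is homogeneous and countably subadditive. It is also invariant under translations, since translating $c$ moves both ends equally and preserves $\ell$.

### II.4 Dilations

A classical segment is traced by dilating the relative coordinate. The quantum dilations are the attenuator and amplifier channels
$$\Phi_r(U(k))=e^{-|1-r^2||k|^2/2}\,U(rk),\qquad r\ge-1 .$$
For $|r|\le1$, $\Phi_r(f)$ is obtained by evaluating $f$ on $ra+\sqrt{1-r^2}\,e$, where $e$ is an auxiliary mode, and taking the vacuum expectation in $e$. For $r>1$ one uses $ra+\sqrt{r^2-1}\,e^*$. So $\Phi_r$ is normal, unital and completely positive. In particular, applied entrywise, it contracts the norm of columns.

For $r,r'\in[0,1]$ one has $\Phi_r\Phi_{r'}=\Phi_{rr'}$. For $r>0$, $\Phi_r$ preserves $\mathcal A$ and
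$$\nabla\Phi_r(f)=r\,\Phi_r(\nabla f).\tag{II.3}$$

Differentiating $U(rk)$ and using (II.1) gives, as forms on the domain of $a$,
$$\partial_r\Phi_r(U(k))=\begin{cases}k\cdot a^*\,\Phi_r(U(k))-\Phi_r(U(k))\,\bar k\cdot a,&|r|<1,\\[2pt]\Phi_r(U(k))\,k\cdot a^*-\bar k\cdot a\,\Phi_r(U(k)),&r>1.\end{cases}\tag{II.4}$$
In both cases the reordering term cancels the derivative of the Gaussian factor. When (II.4) is integrated against $\hat f$ with $f=f^*$, the factors $k_j$ and $-\bar k_j$ replace $f$ by $[a_j,f]$ and $[a_j,f]^*$ respectively.

**Lemma II.3.** *If $\omega$ is a state with $V=\omega(a^*\!\cdot a)<\infty$, then for $r,r'\ge0$*
$$\|\omega\circ\Phi_r-\omega\circ\Phi_{r'}\|_\nabla\le|r-r'|\sqrt{2N(V+N)}.$$

*Proof.* Let $\xi$ represent $\omega$, and let $f=f^*$ with $\|\nabla f\|\le1$. By (II.4), the derivative of $\omega(\Phi_rf)$ equals $\sqrt2\operatorname{Re}\langle a\xi,\Phi_r(\nabla f)\xi\rangle$ for $r<1$, and $\sqrt2\operatorname{Re}\sum_j\langle\xi,\Phi_r(\nabla_jf)a_j^*\xi\rangle$ for $r>1$. These are bounded by $\sqrt{2V}$ and by $\sqrt2\sum_j\|a_j^*\xi\|\le\sqrt{2N(V+N)}$. ∎

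## III Length and distance between arbitrary states

### III.1 Pythagoras inequality

The doubled Moyal space of [22] has algebra $\mathcal A\oplus\mathcal A$ and Dirac operator
$$D'=\begin{pmatrix}D&\Lambda\Gamma\\\bar\Lambda\Gamma&D\end{pmatrix},$$
where $\Gamma$ is the chirality. We write $\varphi^1$ and $\varphi^2$ for the copies of a state on the two sheets.

**Theorem III.1.** *Let $\Pi$ be a two-point state of overlap $s$, with ends $\varphi=\Pi^+$ and $\psi=\Pi^-$. Then*
$$d_D(\varphi,\psi)\le d_\nabla(\varphi,\psi)\le\ell(\Pi).\tag{III.1}$$
*Moreover, for $|\Lambda|=1/l_s$,*
$$d_{D'}(\varphi^1,\psi^2)^2\le\Pi(L_s^2).\tag{III.2}$$

*Proof.* We may assume $\ell=\ell(\Pi)<\infty$. Let $\Psi$ represent $\Pi$, and write $b\Psi=\|b\Psi\|\,\beta$ with $\beta$ a unit column vector. Set
$$T_t(f)=(\mathrm{id}\otimes\Phi_t)(f^+),\qquad-1\le t\le1 .$$
These maps are normal, unital and completely positive, and $T_{\pm1}(f)=f^\pm$. Since $T_t(U(k))=U(uk)\otimes\Phi_t(U(vk))$, formula (II.4) gives, for $f=f^*\in\mathcal A$,
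$$\frac d{dt}\langle\Psi,T_t(f)\Psi\rangle=\sqrt2\,v\operatorname{Re}\langle b\Psi,T_t(\nabla f)\Psi\rangle=\frac\ell2\operatorname{Re}\langle\beta,T_t(\nabla f)\Psi\rangle.\tag{III.3}$$
Integrating over $[-1,1]$ yields $|\varphi(f)-\psi(f)|\le\ell\,\|\nabla f\|$. This is (III.1).

Now let $f,g$ be selfadjoint with $\|[D',f\oplus g]\|\le1$. Apply this commutator to spinors of degree zero on either sheet. One finds that the columns $\big(\nabla f,\,|\Lambda|(f-g)\big)$ and $\big(\nabla g,\,|\Lambda|(f-g)\big)$ are contractions. By convexity, so is
$$C_t=\big(\nabla h_t,\,|\Lambda|(f-g)\big),\qquad h_t=\tfrac{1+t}2f+\tfrac{1-t}2g .$$
By (III.3),
$$\frac d{dt}\langle\Psi,T_t(h_t)\Psi\rangle=\frac12\operatorname{Re}\big\langle(\ell\beta,\,|\Lambda|^{-1}\Psi),\ T_t(C_t)\Psi\big\rangle .$$
The right side is bounded by $\frac12\sqrt{\ell^2+l_s^2}$. Integration gives $|\varphi(f)-\psi(g)|^2\le\ell^2+l_s^2=\Pi(L_s^2)$. ∎

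The pseudo-distance of [17] is $MK_2(\varphi,\psi)^2=\inf\Pi(L^2)$, the infimum being over couplings of overlap zero. Theorem III.1 therefore gives
$$d_D^2+l_P^2\le MK_2^2$$
on all states, with no error term.

### III.2 Cases of equality

**Proposition III.2.** *For a two-point state of finite length, the following are equivalent:*

1. $d_D(\Pi^+,\Pi^-)=\ell(\Pi)$;
2. $d_\nabla(\Pi^+,\Pi^-)=\ell(\Pi)$;
3. *the relative mode is in a coherent state, that is, $b_j\Psi=\zeta_j\Psi$ for some $\zeta\in\mathbb C^N$.*

*Proof.* The implication 1 ⇒ 2 follows from (III.1).

Assume 2. If $\ell=0$, then 3 holds with $\zeta=0$, so let $\ell>0$. Take a maximising sequence $f_n$, and pass to a subsequence for which $\nabla f_n$ converges weak\* to a contraction $R$. By (III.3) and dominated convergence,
$$\int_{-1}^1\operatorname{Re}\langle\beta,T_t(R)\Psi\rangle\,dt=2 .$$
The integrand is at most $1$, so it equals $1$ for some $t\in(-1,1)$.

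Put $r=(u^2+t^2v^2)^{1/2}\in(0,1)$ and $r'=\sqrt{1-r^2}$. The map $T_t$ is $\Phi_r$ followed by evaluation on the canonical mode $a_t=(uc+tvb)/r$. Write the Hilbert space of $\Psi$ as $\mathcal F\otimes\mathcal K$, with $a_t$ acting on the first factor. Adjoin a mode $e$, let $I\xi=\xi\otimes|0\rangle$, and let $\tilde R$ be $R$ evaluated on $ra_t+r'e$. Then $T_t(R)=I^*\tilde RI$.

Since $\tilde R$ is a contraction and $\operatorname{Re}\langle I\beta,\tilde RI\Psi\rangle=1$, we have $\tilde RI\Psi=I\beta$ and $\tilde R^*I\beta=I\Psi$. For any $Y$ commuting with the entries of $\tilde R$, it follows that
$$\sum_j\langle I\beta_j,YI\beta_j\rangle=\langle I\Psi,YI\Psi\rangle .$$
Take for $Y$ the Weyl operator $U(k)$ of the complementary mode $re-r'a_t$, multiplied by any bounded operator $Z$ on $\mathcal K$. Then $I^*YI=e^{-r^2|k|^2/2}\,U(-r'k)\otimes Z$. These operators span a weak\* dense subspace of $\mathcal B(\mathcal F\otimes\mathcal K)$. Hence $\sum_j|\beta_j\rangle\langle\beta_j|=|\Psi\rangle\langle\Psi|$, so each $\beta_j$ is proportional to $\Psi$. This is 3.

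Assume 3. Then $\Pi^+$ is the translate of $\Pi^-$ by a vector $\kappa$ with $|\kappa|=2\sqrt2\,v|\zeta|=\ell$. For a unit vector $\nu$, consider
$$f_\varepsilon=\varepsilon^{-1}\sin(\varepsilon\,\nu\cdot q),\qquad\|[D,f_\varepsilon]\|\le1 .$$
These are admissible test functions. Indeed, $\chi=\lambda^{a^*\cdot a}$ tends strongly to $1$ as $\lambda\uparrow1$, while $\|[D,\chi]\|\to0$ and $\chi f_\varepsilon\chi\in\mathcal A$. For $\nu$ along $\kappa$, dominated convergence gives $\Pi^+(f_\varepsilon)-\Pi^-(f_\varepsilon)\to|\kappa|$ as $\varepsilon\to0$. With (III.1), this proves 1. ∎

The same test functions show that $d_D(\varphi,\psi)\ge|\varphi(q)-\psi(q)|$ for states with finite second moments.

**Remark III.3.** Consider a product state $\varphi\otimes\psi$ at $s=0$. The variance of $b$ is the average of the normally ordered variances of $\varphi$ and $\psi$, so it vanishes only if both are coherent. Among product states of finite length, the identity $d_D^2+l_P^2=\langle L^2\rangle$ of [22] therefore characterises the pairs of coherent states.

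## IV Kantorovich duality

### IV.1 Short segments

The next lemma turns a flux into a plan, using only the two lowest levels of the length operator.

**Lemma IV.1.** *For every Hermitian trace-class $Y$,*
$$\|Y\circ\Phi_u\|_s\le u\,\|Y\|_\nabla .$$
*When the right side is finite, it is approached by plans of finite total mass.*

*Proof.* Assume $\|Y\|_\nabla<\infty$. The map $\nabla f\mapsto Y(f)$, for $f=f^*\in\mathcal A$, is a bounded real functional on a real subspace of the compact operators from $\mathcal F$ to $\mathcal F^N$. By the Hahn–Banach theorem there is a trace-class $J:\mathcal F\to\mathcal F^N$ with $\|J\|_1\le\|Y\|_\nabla$ and
$$Y(f)=\operatorname{Re}\operatorname{tr}(J^*\nabla f)=\sum_k\mu_k\operatorname{Re}\langle\chi_k,\nabla f\,\xi_k\rangle.\tag{IV.1}$$
Here $J=\sum_k\mu_k|\chi_k\rangle\langle\xi_k|$ is the singular value decomposition.

For $0<\varepsilon<\pi/2$, let $\Pi_k$ be the two-point state of overlap $s$ with vector
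$$\Psi_k=\cos\varepsilon\ \xi_k\otimes|0\rangle+\sin\varepsilon\sum_j\chi_{k,j}\otimes a_j^*|0\rangle .$$
Its length is $\ell=2\sqrt2\,v\sin\varepsilon$. We have $[b_j,f^+]=v\,[a_j,f]^+$, and the vacuum expectation of $f^+$ in the relative mode is $\Phi_u(f)$. Therefore (II.2) and (II.3) give
$$\Pi_k^+(f)-\Pi_k^-(f)=\ell\cos\varepsilon\,\operatorname{Re}\langle\chi_k,\Phi_u(\nabla f)\xi_k\rangle=\frac{\ell\cos\varepsilon}u\operatorname{Re}\langle\chi_k,\nabla\Phi_u(f)\,\xi_k\rangle .$$
With masses $m_k=u\mu_k/(\ell\cos\varepsilon)$, the plan has boundary $Y\circ\Phi_u$, finite total mass, and cost $u\|J\|_1/\cos\varepsilon$. Let $\varepsilon\to0$. ∎

For $N=1$, the compression of $q_\mu^+-q_\mu^-$ to the two lowest eigenspaces of $L_s$ is $\sqrt{1-s}\,\gamma^\mu$. These two levels play the role of the spinors, which is why the lemma produces exactly the Dirac seminorm.

To undo the dilation by $u$, set $G_s=\Phi_{1/u}\circ\Phi_u$. Then $G_s(U(k))=e^{-v^2|k|^2}U(k)$, so
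$$G_s(f)=\mathbb E\,[U(\zeta)^*fU(\zeta)],$$
where $\zeta$ is a standard complex Gaussian vector scaled so that $\mathbb E|\zeta_j|^2=v^2$. In particular $G_s$ commutes with translations and with $\nabla$.

**Lemma IV.2.** *If $\|Y\|_\nabla<\infty$, then $\|Y\circ G_s\|_s\le\|Y\|_\nabla$, and $\|Y-Y\circ G_s\|_\nabla\to0$ as $s\to1$.*

*Proof.* By (II.3), $\|Y\circ\Phi_{1/u}\|_\nabla\le\|Y\|_\nabla/u$. Lemma IV.1 then gives the first claim. With $J$ as in (IV.1),
$$\|Y-Y\circ G_s\|_\nabla\le\mathbb E\,\|J-U(\zeta)JU(\zeta)^*\|_1 .$$
This tends to zero, because translations act continuously on trace-class operators. ∎

### IV.2 The spectral distance as a transport cost

**Theorem IV.3.** *For all states $\varphi,\psi$,*
$$d_\nabla(\varphi,\psi)=\inf\Big\{\sum_km_k\,\ell(\Pi_k)\Big\},$$
*where the infimum runs over all plans with boundary $\varphi-\psi$. Both sides may be infinite. The infimum is unchanged if one uses only pure two-point states with overlaps of the form $1-1/n$. On the Moyal plane the left side is Connes' distance $d_D(\varphi,\psi)$.*

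*Proof.* By Theorem III.1, every plan with boundary $\varphi-\psi$ costs at least $d_\nabla(\varphi,\psi)$.

Conversely, assume that $Y_1=\varphi-\psi$ has $\|Y_1\|_\nabla<\infty$, and fix $\varepsilon>0$. By Lemma IV.2 we can choose inductively overlaps $s_i$ of the form $1-1/n$ such that
$$Y_{i+1}=Y_i-Y_i\circ G_{s_i}\qquad\text{satisfies}\qquad\|Y_{i+1}\|_\nabla\le2^{-i}\varepsilon .$$
Then $Y_1(f)=\sum_i(Y_i\circ G_{s_i})(f)$ for every $f\in\mathcal A$.

By the construction in Lemmas IV.1 and IV.2, each $Y_i\circ G_{s_i}$ is the boundary of a plan of pure states of overlap $s_i$, with cost at most $\|Y_i\|_\nabla+2^{-i}\varepsilon$. The union of these plans has boundary $\varphi-\psi$ and cost at most $\|Y_1\|_\nabla+2\varepsilon$. ∎

### IV.3 Integration of the line element

The theorem can be restated in terms of paths of states. Call a *step* from $\varphi$ to $\psi$ a plan such that
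$$\varphi=\sigma+\sum_km_k\Pi_k^+,\qquad\psi=\sigma+\sum_km_k\Pi_k^-$$
for some $\sigma\ge0$, the part that stays at rest. Let $d_{\rm path}(\varphi,\psi)$ be the infimum of the total costs of finite sequences of steps leading from $\varphi$ to $\psi$.

**Corollary IV.4.** *With convergence in trace norm,*
$$d_\nabla(\varphi,\psi)=\liminf_{\varphi'\to\varphi,\ \psi'\to\psi}d_{\rm path}(\varphi',\psi').$$

*Proof.* We have $d_\nabla\le d_{\rm path}$, and $d_\nabla$ is lower semicontinuous. This gives one inequality.

For the other, assume $0<d_\nabla(\varphi,\psi)<\infty$. Take a plan with boundary $(\varphi-\psi)\circ G_s$, finite total mass $M$, and cost at most $d_\nabla(\varphi,\psi)+\varepsilon$. Put $\tau=M^{-1}\sum_km_k\Pi_k^+$. For $n\ge M/\varepsilon$ and $0\le j\le n$, set
$$\varphi_j=\varepsilon\tau+(1-\varepsilon)\big((1-\tfrac jn)\varphi+\tfrac jn\psi\big)\circ G_s .$$
The plan multiplied by $(1-\varepsilon)/n$ is a step from $\varphi_j$ to $\varphi_{j+1}$, since its initial part is dominated by $\varepsilon\tau$. Hence $d_{\rm path}(\varphi_0,\varphi_n)\le d_\nabla(\varphi,\psi)+\varepsilon$. Let $\varepsilon\to0$ and $s\to1$. ∎

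## V Minimal length

### V.1 Transport at fixed overlap

Let $\Delta(\omega)^2=\sum_\mu\big(\omega(q_\mu^2)-\omega(q_\mu)^2\big)$, with $\Delta(\omega)=\infty$ if the second moments diverge. Then $\Delta(\omega)^2\ge N$, and $2\Delta(\omega)^2=(\omega\otimes\omega)(L^2)$ is the quantum square-length of $\omega$ to itself. Define the *fuzziness* of $X$ as
$$\|X\|_\Delta=\inf\Big\{\sum_i|c_i|\,\Delta(\omega^{(i)}):\ X=\sum_ic_i\,\omega^{(i)}\Big\},$$
the infimum being over countable real combinations of states. It is countably subadditive. It also controls the derivatives of $X$:
$$|X([q_\mu,h])|\le2\,\|h\|\,\|X\|_\Delta\qquad(h\in\mathcal A).\tag{V.1}$$
For a single state, this follows by centring $q_\mu$ and applying the Cauchy–Schwarz inequality. The general case follows by summation.

**Theorem V.1.** *For all states $\varphi,\psi$ and all $s\in[0,1)$,*
$$W_s(\varphi,\psi)\le d_\nabla(\varphi,\psi)+(1+\sqrt{2N})\,(1-s)\,\|\varphi-\psi\|_\Delta,$$
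$$W_s(\varphi,\psi)\ge\max\Big\{d_\nabla(\varphi,\psi),\ \ \frac{\sqrt{1-s}}2\,\|\varphi-\psi\|_1,\ \ \frac{1-s}{4\sqrt{N+1}}\,\|\varphi-\psi\|_\Delta\Big\}.$$
*In particular $W_s$ is a distance on the states of finite variance, and on these states $W_{1-1/n}=d_\nabla+O(1/n)$.*

*Proof. Upper bound.* We first show that every state satisfies
$$\|\omega-\omega\circ G_s\|_s\le(1+\sqrt{2N})(1-s)\,\Delta(\omega).\tag{V.2}$$
By translation invariance we may assume $\omega(a)=0$. Then $\Delta(\omega)^2=2V+N$ with $V=\omega(a^*\!\cdot a)$.

The mode $e=ub-vc$ is independent of $a^+$, and
$$b=va^++ue,\qquad a^-=sa^+-\sqrt{1-s^2}\,e.\tag{V.3}$$
Put $a^+$ in the state $\omega$ and $e$ in the vacuum. This two-point state has ends $\omega$ and $\omega\circ\Phi_s$, and length $2\sqrt2\,v^2\sqrt V\le(1-s)\Delta(\omega)$.

Next, since $s\le u$,
$$\omega\circ\Phi_s-\omega\circ G_s=(\omega\circ\Phi_{s/u}-\omega\circ\Phi_{1/u})\circ\Phi_u .$$
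By Lemmas IV.1 and II.3, the norm $\|\cdot\|_s$ of this functional is at most $(1-s)\sqrt{2N(V+N)}\le(1-s)\sqrt{2N}\,\Delta(\omega)$. This proves (V.2).

For $X=\varphi-\psi=\sum_ic_i\omega^{(i)}$, write
$$X=X\circ G_s+\sum_ic_i\,(\omega^{(i)}-\omega^{(i)}\circ G_s).$$
Lemma IV.2 and (V.2) give the upper bound.

*Lower bounds.* The first is Theorem III.1. By (II.2),
$$\|\Pi^+-\Pi^-\|_1\le4\|b\Psi\|=\frac{2\,\ell(\Pi)}{\sqrt{1-s}} .$$
This gives the second. It also shows that the boundary of a plan of fixed overlap converges in trace norm.

For the third, let $\Xi$ be any vector in the domain of $b$, and put $\Xi^+(f)=\langle\Xi,f^+\Xi\rangle$. We claim that
$$\|\Xi^+\|_\Delta\le\frac{\sqrt2}v\,\|\Xi\|\,\|b^*\Xi\|.\tag{V.4}$$
Let $\Xi_w$ be the partial scalar product of $\Xi$ with the coherent vector $|w\rangle$ of the mode $e$. Normalise $dw$ so that $\int|w\rangle\langle w|\,dw=1$. By (V.3),
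$$(b_j^*\Xi)_w=v\,(a_j^+-z_j(w))^*\,\Xi_w,\qquad z(w)=-uw/v .$$
This is immediate on finite-particle vectors, and extends because creation operators are closed. Hence
$$\int\|(a^+-z(w))^*\Xi_w\|^2\,dw=\|b^*\Xi\|^2/v^2 .$$
Partition $\mathbb C^N$ into countably many cells on which $z(w)$ varies by at most $\varepsilon$. Integrating over each cell gives a decomposition $\Xi^+=\sum_im_i\omega^{(i)}$ with $\sum_im_i=\|\Xi\|^2$. For every state $\omega$ and every $z$ one has $\Delta(\omega)^2\le2\,\omega\big((a-z)\cdot(a-z)^*\big)$. The Cauchy–Schwarz and Minkowski inequalities now give
$$\sum_im_i\Delta(\omega^{(i)})\le\sqrt2\,\|\Xi\|\,\big(\|b^*\Xi\|/v+\varepsilon\|\Xi\|\big),$$
which proves (V.4).

Let $\Psi$ represent $\Pi$, with $0<\nu=\|b\Psi\|^2<\infty$. (If $\nu=0$, the two ends coincide.) For $\lambda>0$, set $\Xi=\lambda\Psi_0+\lambda^{-1}\Psi_1$. By (II.2),
$$\Pi^+-\Pi^-=\Xi^+-(P\Xi)^+ .$$
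Recall that $\|b^*\Xi\|^2=\|b\Xi\|^2+N\|\Xi\|^2$. If $\nu\ge1$, take $\lambda=1$. If $\nu<1$, take $\lambda^2=\sqrt\nu$, so that $\|\Xi\|^2\le2\sqrt\nu$ and $\|b\Xi\|^2\le\sqrt\nu$. In both cases $\|\Xi\|\,\|b^*\Xi\|\le2\sqrt{(N+1)\nu}$. Applying (V.4) to $\Xi$ and to $P\Xi$ gives
$$\|\Pi^+-\Pi^-\|_\Delta\le\frac{4\sqrt2}v\sqrt{(N+1)\nu}=\frac{4\sqrt{N+1}}{1-s}\,\ell(\Pi).$$
Summing over a plan finishes the proof. ∎

For independent points, $W_0$ is thus comparable to $d_D+\|\cdot\|_\Delta$. It has a minimal length: states with orthogonal supports are at distance at least $1$, that is, $\lambda_P$.

This value is attained on the plane. One has $(\omega_0-\omega_1)\circ\Phi_u=u^2(\omega_0-\omega_1)$, and $d_D(\omega_0,\omega_1)=1/\sqrt2$ by [5]. Lemma IV.1 then gives $W_0(\omega_0,\omega_1)\le1$, so equality holds.

**Corollary V.2.** *There is $c_N>0$ such that, for orthogonal pure states $\omega,\tilde\omega$ of finite variance,*
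$$c_N\sqrt{(\omega\otimes\tilde\omega)(L^2)}\le W_0(\omega,\tilde\omega)\le\sqrt{(\omega\otimes\tilde\omega)(L^2)}.$$

*Proof.* The product state gives the upper bound. For the lower bound, note that
$$(\omega\otimes\tilde\omega)(L^2)=|\omega(q)-\tilde\omega(q)|^2+\Delta(\omega)^2+\Delta(\tilde\omega)^2 .$$
The first term is at most $d_D^2\le W_0^2$. Let $\xi,\tilde\xi$ be the vectors of the two states, and let $X=\omega-\tilde\omega$. Then
$$[q_\mu,X]\xi=(q_\mu-\omega(q_\mu))\xi+\langle\tilde\xi,q_\mu\xi\rangle\,\tilde\xi .$$
The second term doubles the $\tilde\xi$-component of the first. So $\|[q_\mu,X]\|_1$ is at least the standard deviation of $q_\mu$ in $\omega$, and likewise in $\tilde\omega$. Conclude by (V.1) and Theorem V.1. ∎

For instance, $W_0(\omega_n,\omega_{n+1})$ is of order $\sqrt{n+1}$, whereas $d_D(\omega_n,\omega_{n+1})=1/\sqrt{2(n+1)}$ by [5].

### V.2 Two obstructions

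In this subsection $N=1$. First, no fixed overlap can replace the variable overlap in (I.1), even if the Dirac operator is changed.

**Proposition V.3.** *Let $\pi$ be a nondegenerate representation of $\mathbb K$, and let $\tilde D$ be a selfadjoint operator having bounded commutators with $\pi(\mathcal A)$. For no $s\in[0,1)$ is $d_{\tilde D}$ bi-Lipschitz equivalent to $W_s$ on the state space.*

*Proof.* Suppose $W_s\le C\,d_{\tilde D}$. For $n\ge2$, let $x_n=|0\rangle\langle n|+|n\rangle\langle0|$. Since
$$|0\rangle\langle n|=-n^{-1/2}\,\big[a,\,|0\rangle\langle n-1|\big],$$
inequality (V.1) gives $|X(x_n)|\le4\sqrt2\,n^{-1/2}\|X\|_\Delta$.

For a unit vector $\xi$ in the domain of $\tilde D$, set
$$X_\xi(f)=i\langle\tilde D\xi,\pi(f)\xi\rangle-i\langle\xi,\pi(f)\tilde D\xi\rangle .$$
This functional is given by a Hermitian trace-class operator of trace zero. It is therefore of the form $t(\varphi-\psi)$ with $t\ge0$, and $t\,d_{\tilde D}(\varphi,\psi)\le1$. By Theorem V.1, $\|X_\xi\|_\Delta$ is bounded uniformly in $\xi$. Hence $\|[\tilde D,\pi(x_n)]\|=O(n^{-1/2})$.

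By the Leibniz rule the same bound holds for $x_n^2=|0\rangle\langle0|+|n\rangle\langle n|$. As $\omega_0(x_n^2)-\omega_1(x_n^2)=1$, we get $d_{\tilde D}(\omega_0,\omega_1)=\infty$. But $W_s(\omega_0,\omega_1)$ is finite. ∎

Second, one cannot replace plans by single couplings with prescribed marginals. For the cost with a transposition introduced in [11], subtracting the self-costs restores the triangle inequality [25]. For the length operator it does not. The example below uses diagonal states, as does Miller's counterexample for the antisymmetric cost [24].

**Proposition V.4.** *Let $E=\frac12(MK_2^2-l_P^2)$. There are states $\varphi,\chi,\psi$ with $E(\varphi,\varphi)=E(\chi,\chi)=E(\psi,\psi)=0$ and*
$$\sqrt{E(\varphi,\psi)}>\sqrt{E(\varphi,\chi)}+\sqrt{E(\chi,\psi)}.$$

*Proof.* Put $da=a\otimes1-1\otimes a$, so that $E$ is the infimum of $\Pi(da^*da)$ over couplings. By homogeneity we may use positive operators of trace $10^4$.

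For a real vector $x=(x_0,\dots,x_n)$, let $|x\rangle=\sum_k\binom nk^{1/2}x_k\,|k,n-k\rangle$. Then
$$\|da\,|x\rangle\|^2=n\sum_k\binom{n-1}k(x_{k+1}-x_k)^2 .$$
We use couplings $|x\rangle\langle x|+|y\rangle\langle y|+|z\rangle\langle z|$, with $n=3,2,1$ respectively, completed by a multiple of $|0,0\rangle\langle0,0|$. Their marginals are diagonal. The weights of the first marginal on the levels $3,2,1$ are
$$\big(x_3^2,\ \ 3x_2^2+y_2^2,\ \ 3x_1^2+2y_1^2+z_1^2\big).$$
Those of the second are obtained by reversing $x$, $y$ and $z$.

*The pair $(\varphi,\psi)$.* Take $x=(4,5,8,10)$, $y=(6,9,12)$ and $z=(20,20)$. The marginals $\varphi$ and $\psi$ have weights $(100,336,637)$ and $(16,111,754)$, and the cost is $105$.

To see that this is optimal, let $A=\operatorname{diag}(0,0,\frac12,\frac35)$ and $B=\operatorname{diag}(0,0,-1,-\frac34)$ on the levels $0,\dots,3$. Every coupling of $\varphi$ and $\psi$ is supported on these levels. The compression to them of $H=da^*da-A\otimes1-1\otimes B$ splits into blocks of fixed total number $n$.

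- For $n\le3$, the block has nonpositive off-diagonal entries and annihilates the positive vector $|x\rangle$, $|y\rangle$, $|z\rangle$ or $|0,0\rangle$. It is therefore positive semidefinite.
- For $n=4$, it is tridiagonal with diagonal $(\frac{19}4,\frac92,\frac{17}5)$ and off-diagonal entries $-\sqrt6$. It is positive because $\frac{24}{19}+\frac{30}{17}<\frac92$.
- For $n=5,6$, it is positive because $A_k+B_l\le0$ when $k,l\ge2$.

Thus $E(\varphi,\psi)\ge\varphi(A)+\psi(B)=105$.

*The pair $(\varphi,\chi)$.* For small $\varepsilon>0$, take
$$x=(10-\tfrac{15}2\varepsilon,\ 10-\tfrac{11}2\varepsilon,\ 10-2\varepsilon,\ 10),\qquad y=(\eta-3\varepsilon,\ \eta-\tfrac32\varepsilon,\ \eta),\qquad z=(\zeta,\zeta).$$
Choose $\eta=6+10\varepsilon+O(\varepsilon^2)$ and $\zeta=\sqrt{265}+O(\varepsilon)$ so that the first marginal is $\varphi$. The cost is $\frac{213}2\varepsilon^2$. The second marginal $\chi$ has weights $100-150\varepsilon+O(\varepsilon^2)$, $336-246\varepsilon+O(\varepsilon^2)$ and $637+O(\varepsilon)$.

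*The pair $(\chi,\psi)$.* In the first coupling, change only $x_3$, $y_2$, $z_1$ and the vacuum weight, so that the first marginal becomes $\chi$. The second marginal remains $\psi$. Now $x_3=10-\frac{15}2\varepsilon$, $y_2=12-\frac{41}4\varepsilon+O(\varepsilon^2)$ and $z_1=20+O(\varepsilon)$. The cost is $105-213\varepsilon+O(\varepsilon^2)$.

Consequently
$$\sqrt{E(\varphi,\chi)}+\sqrt{E(\chi,\psi)}\le\sqrt{105}+\varepsilon\Big(\sqrt{106.5}-\frac{106.5}{\sqrt{105}}\Big)+O(\varepsilon^2),$$
which is less than $\sqrt{105}$ for small $\varepsilon$.

Finally, the weights $(p_3,p_2,p_1)$ of each of the three states satisfy $p_2\ge3p_3$ and $p_1\ge2p_2-3p_3$. Each state is therefore both marginals of a coupling with constant vectors $x,y,z$, and such a coupling has cost zero. ∎

## VI Conclusion

On the Moyal plane, the length operator and the spectral distance are the two sides of one Kantorovich duality. The subtraction of the minimal length, introduced in [22] to match them on coherent states, gives the right cost for all states.

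The disagreement about the minimal length also has a precise explanation. Independent quantum points cannot coincide, and transport built from them pays for the fuzziness of the states in addition to their spectral distance. For the barycentre of a body with $n$ constituents, this extra term is divided by $n$. The Dirac operator describes the limit, in which the coordinates remain noncommutative.

Two limitations should be stated. For $N\ge2$, the inequalities of Section III hold for the full Dirac operator, but the exact formula computes the Dolbeault distance and determines $d_D$ only within a factor $N$. Also, like the length operator itself, the construction is flat and Euclidean, and it does not treat the Lorentzian length or the dependence on the commutator matrix in the covariant DFR model [12].
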